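\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pr{\textsf{P}}
\def\ep{\textsf{E}}

\begin{document}

\title{\bf A spectral proof of the Chung-type laws of the iterated logarithm for weighted integrated fractional processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Riemann--Liouville process or a normalized, fractionally integrated fractional Brownian motion, of index $H+\gamma$. Let $J_{m,\bm\alpha}(X)$ be its $m$-fold integral with weights $s^{-\alpha_1},\ldots,s^{-\alpha_m}$, and put $\tau=H+\gamma+m$. We give a short proof of the theorem of Zhang (2026) that, for $\alpha<\tau$,
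$$
\liminf_{T\to\infty}\frac{(\log\log T)^{\tau}}{T^{\tau-\alpha}}\sup_{0<t\le T}\left|\frac{J_{m,\bm\alpha}(X)(t)}{t^{\alpha-\alpha_1-\cdots-\alpha_m}}\right|=\left(\frac{\kappa_\tau}{1-\alpha/\tau}\right)^{\tau}\quad a.s.,
$$
and of the corresponding small ball asymptotics. Here $\kappa_\tau$ is the small ball constant of the Riemann--Liouville process of index $\tau$. In logarithmic time the weighted integrals are linear filters, and the weight $t^{-\alpha}$ is absorbed by a change of time scale. The small ball constant then follows from Anderson's inequality and a pointwise comparison of spectral densities. No correlation inequality or entropy estimate is used. The same spectral density gives the Chung-type law in the critical case $\alpha=\tau$.
\end{abstract}

\section{Introduction and main results}

Let $B_H$ be a fractional Brownian motion of index $H\in(0,1)$ with $\ep B_H^2(1)=1$, and let $B=B_{1/2}$. The Riemann--Liouville process of index $\lambda>0$ is
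$$
W_\lambda(t)=\frac1{\Gamma(\lambda+1/2)}\int_0^t(t-s)^{\lambda-1/2}\,dB(s),\qquad t\ge0 .
$$
Its small ball constant $\kappa_\lambda\in(0,\infty)$ is defined by
\begin{equation}\label{eq:kappa}
\lim_{\epsilon\to0}\epsilon^{1/\lambda}\log\pr\Big(\sup_{0\le t\le1}|W_\lambda(t)|<\epsilon\Big)=-\kappa_\lambda .
\end{equation}
That this limit exists and is finite and nonzero for every $\lambda>0$ is due to Li and Linde \cite{LL98,LL99}; see also Lifshits and Simon \cite[Sections 3 and 4]{LS}. We also need the normalizing constant of the Mandelbrot--Van Ness representation,
\begin{align}
a_H&=\Gamma(H+1/2)\Big(\frac1{2H}+\int_0^\infty\big((1+s)^{H-1/2}-s^{H-1/2}\big)^2ds\Big)^{-1/2}\nonumber\\
&=\sqrt{\Gamma(2H+1)\sin\pi H}.\label{eq:aH}
\end{align}
The second expression is given in \cite[Theorem 1.3.1]{Mishura}.

For $\gamma>0$ and $a\in\mathbb R$, write
$$
I_\gamma w(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}w(s)\,ds,\qquad J_aw(t)=\int_0^ts^{-a}w(s)\,ds .
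$$
For $\bm\alpha=(\alpha_1,\ldots,\alpha_m)$, let $J_{m,\bm\alpha}=J_{\alpha_m}\circ\cdots\circ J_{\alpha_1}$. Both $I_0$ and $J_{0,\bm\alpha}$ are the identity. Throughout, $\gamma\ge0$, $m\ge0$ is an integer, $\tau=H+\gamma+m$, and we assume that
\begin{equation}\label{eq:b}
b_i:=H+\gamma+i-\alpha_1-\cdots-\alpha_i>0,\qquad i=1,\ldots,m .
\end{equation}
The process under study is
\begin{equation}\label{eq:Y}
Y(t)=\frac{J_{m,\bm\alpha}(X)(t)}{t^{\alpha-\alpha_1-\cdots-\alpha_m}},\quad t>0,\qquad\text{where } X=a_H^{-1}I_\gamma B_H\ \text{ or }\ X=W_{H+\gamma}.
\end{equation}

Khoshnevisan and Shi \cite{KS} proved Chung's law for $I_1B$. Dunker, Li and Linde \cite{DLL} proved it for $J_aB$, $a<3/2$, without identifying the constant. Small ball constants were found by Chen and Li \cite{CL} for $I_mB$, by Li and Linde \cite{LL99} for $I_\gamma B_H$, and by Lifshits and Linde \cite{LifL} for $B_H$ with a weight. The general result is the following theorem of Zhang \cite[Theorem 1.1]{Zhang}.

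\begin{theorem}\label{th:main}
Assume \eqref{eq:b} and let $\alpha<\tau$. For both choices of $X$ in \eqref{eq:Y},
\begin{equation}\label{eq:sb}
\lim_{\epsilon\to0}\epsilon^{1/\tau}\log\pr\Big(\sup_{0<t\le1}|Y(t)|<\epsilon\Big)=-\frac{\kappa_\tau}{1-\alpha/\tau}
\end{equation}
and
\begin{equation}\label{eq:lil}
\liminf_{T\to\infty}\frac{(\log\log T)^\tau}{T^{\tau-\alpha}}\sup_{0<t\le T}|Y(t)|=\Big(\frac{\kappa_\tau}{1-\alpha/\tau}\Big)^\tau\quad a.s.
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof. In \cite{Zhang}, \eqref{eq:sb} is obtained by removing remainder terms one at a time. That argument needs Li's correlation inequality \cite{Li}, the entropy-based estimate of \cite{LL99} for integral operators, and an estimate from \cite{LifL} for the long-memory part of $B_H$. It also involves an induction on $m$, a case analysis in $\lambda$ of the memory of $W_\lambda$, and a recursion for the weight. The deduction of \eqref{eq:lil} is omitted there.

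We use two observations instead. First, the process $W_\tau(t^{1-\alpha/\tau})$ has the same index of self-similarity as $Y$, and its supremum on $[0,1]$ is that of $W_\tau$. In logarithmic time, the spectral densities of these two processes have the same tail up to a constant factor, and this factor accounts for $1-\alpha/\tau$. Second, the discrepancy at bounded frequencies is dominated by the spectral density of a time-changed $W_{\tau+1}$, whose small ball probability is negligible. Thus \eqref{eq:sb} follows from Anderson's inequality and the definition \eqref{eq:kappa}, taken at $\lambda=\tau$ and $\lambda=\tau+1$. The argument occupies Section \ref{sec:sb}. A full proof of \eqref{eq:lil} is given in Section \ref{sec:lil}.

Several ingredients are known. The passage to logarithmic time is Lamperti's \cite{Lamperti}. It is used for Chung's law by Tudor and Xiao \cite{TX} and by Tong, Wang and Yang \cite{TWY}, with unspecified constants, and for the critical case in \cite{Zhang}. Spectral densities like those of Lemma \ref{lem:spec} appear in \cite{LV,LN,Molchan}. Comparing spectral measures by Anderson's inequality is a standard device \cite{AILZ,AL}, and discarding a smoother independent summand goes back to \cite{LL98}. The closest predecessors of our Proposition \ref{prop:sb} are two results in which the tail of a spectral density determines a small ball constant. Gengembre \cite{Gengembre} treats unweighted $L^p$-norms, $1\le p\le\infty$, on a bounded interval for $0<\tau<1$; we rely on the account of this work in \cite[Section 4]{LN}. Lifshits and Nazarov \cite{LN} treat weighted $L^2$-norms by operator theory. The recent paper \cite{GFBM} finds an exact constant for generalized fractional Brownian motion by a different route, through \cite{LifL} and the Gaussian correlation inequality.

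The spectral density also yields the Chung-type law in the critical case, which is proved in \cite[Theorem 1.3]{Zhang} by a strong invariance principle. Below, $\beta(\cdot,\cdot)$ is the beta function.

\begin{theorem}\label{th:crit}
Assume \eqref{eq:b} and let $\alpha=\tau$. Then
$$
\liminf_{T\to\infty}\sqrt{\frac{\log\log\log T}{\log T}}\sup_{1\le t\le T}\Big|\int_1^t\frac{Y(s)}s\,ds\Big|=\frac{\pi}{\sqrt8}\cdot\frac{D}{\Gamma(H+\gamma+1)\,b_1\cdots b_m}\quad a.s.,
$$
where $D=a_H^{-1}\Gamma(H+1)\sqrt{2\beta(2H,1-H)}$ if $X=a_H^{-1}I_\gamma B_H$, and $D=\Gamma(1/2)$ if $X=W_{H+\gamma}$.
\end{theorem}

We do not consider the $L^q$-norm extensions or the urn model of \cite{Zhang}.

\section{Laws of the iterated logarithm}\label{sec:lil}

All processes are centered and Gaussian, and $C$ denotes a positive constant that may change from line to line. A stationary process with covariance $r$ has spectral density $f$ if
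$$
r(x)=\frac1{2\pi}\int_{\mathbb R}e^{ix\xi}f(\xi)\,d\xi .
$$
Every density below is $O((1+|\xi|)^{-1-\delta})$ for some $\delta>0$. By Kolmogorov's criterion, we may therefore take all stationary processes to be continuous.

If $Z$ is self-similar of index $\rho$ on $(0,\infty)$, its Lamperti transform $U_Z(x)=e^{-\rho x}Z(e^x)$, $x\in\mathbb R$, is stationary. The process $Y$ has index $\theta=\tau-\alpha$, and we write $U=U_Y$. For real $a,b\notin\{0,-1,-2,\ldots\}$, put
$$
G_{a,b}(\xi)=\left|\frac{\Gamma(a+i\xi)}{\Gamma(b+i\xi)}\right|^2 .
$$

\begin{lemma}\label{lem:spec}
The Lamperti transform of $W_\lambda$ has spectral density $G_{1/2,\lambda+1}$. The process $U$ has spectral density
\begin{equation}\label{eq:f}
f(\xi)=\prod_{i=1}^m\frac1{b_i^2+\xi^2}\times
\begin{cases}
G_{-H,1/2}(\xi)\,G_{H+1,H+\gamma+1}(\xi),& X=a_H^{-1}I_\gamma B_H,\\
G_{1/2,H+\gamma+1}(\xi),& X=W_{H+\gamma}.
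\end{cases}
\end{equation}
In both cases $f$ is smooth and positive, and
\begin{equation}\label{eq:reg}
f(\xi)\sim|\xi|^{-2\tau-1}\ \text{ as }|\xi|\to\infty,\qquad |f'|\le Cf .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The substitution $s=e^y$ shows that $U_{W_\lambda}$ is the moving average of the white noise $e^{-y/2}dB(e^y)$ with kernel
$$
k(y)=\frac{e^{-y/2}(1-e^{-y})^{\lambda-1/2}}{\Gamma(\lambda+1/2)},\qquad y>0 .
$$
By the beta integral, $\int_0^\infty e^{-i\xi y}k(y)\,dy=\Gamma(1/2+i\xi)/\Gamma(\lambda+1+i\xi)$. This proves the first claim.

The covariance of $U_{B_H}$ is $r(x)=\frac12\big(e^{-Hx}+e^{Hx}-e^{Hx}(1-e^{-x})^{2H}\big)$ for $x\ge0$, and it decays exponentially. For $\operatorname{Re}z>H$, the beta integral gives
$$
2\int_0^\infty e^{-zx}r(x)\,dx=\frac{2z}{z^2-H^2}-\Gamma(2H+1)\frac{\Gamma(z-H)}{\Gamma(z+H+1)} .
$$
By analytic continuation this holds at $z=i\xi$, where the real part of the left side is the spectral density and the first term on the right is purely imaginary. The reflection formula gives $-1/\Gamma(H+1+i\xi)=\pi^{-1}\Gamma(-H-i\xi)\sin\pi(H+i\xi)$. Hence the spectral density is
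$$
\pi^{-1}\Gamma(2H+1)\sin(\pi H)\cosh(\pi\xi)\,|\Gamma(-H+i\xi)|^2=a_H^2\,G_{-H,1/2}(\xi),
$$
by \eqref{eq:aH} and $|\Gamma(1/2+i\xi)|^2=\pi/\cosh\pi\xi$.

Now let $Z$ be self-similar of index $\rho$. Multiplying $Z$ by a power of $t$ shifts the index and leaves $U_Z$ unchanged. If $\rho>-1$ and $\nu>0$, then $I_\nu Z$ has index $\rho+\nu$ and
$$
U_{I_\nu Z}(x)=\frac1{\Gamma(\nu)}\int_0^1(1-u)^{\nu-1}u^\rho\,U_Z(x+\log u)\,du .
$$
This is a filter with an integrable kernel. It multiplies the spectral density by
$$
\Big|\frac1{\Gamma(\nu)}\int_0^1(1-u)^{\nu-1}u^{\rho+i\xi}\,du\Big|^2=G_{\rho+1,\rho+\nu+1}(\xi).
$$
For $I_\gamma B_H$ with $\gamma>0$, take $\rho=H$ and $\nu=\gamma$. For the $i$th integration in $J_{m,\bm\alpha}$, take $\rho=b_i-1$ and $\nu=1$, which gives the factor $G_{b_i,b_i+1}(\xi)=(b_i^2+\xi^2)^{-1}$. This proves \eqref{eq:f}.

Finally, each $G_{a,b}$ is smooth and positive, and $G_{a,b}(\xi)\sim|\xi|^{2(a-b)}$ by Stirling's formula. Its logarithmic derivative is bounded, because $(\Gamma'/\Gamma)(a+i\xi)=\log(i\xi)+o(1)$ as $|\xi|\to\infty$ for every fixed $a$. Since $f$ is a product of such functions, \eqref{eq:reg} follows. $\Box$

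\medskip
When $\theta>0$, we use the norm
$$
\|u\|=\sup_{x\le0}e^{\theta x}|u(x)|,\qquad\text{so that}\quad \|U\|=\sup_{0<t\le1}|Y(t)| .
$$

\begin{lemma}[Anderson \cite{Anderson}]\label{lem:and}
If stationary processes $U_1,U_2$ have spectral densities $f_1\le f_2$, then $\pr(\|U_1\|<\epsilon)\ge\pr(\|U_2\|<\epsilon)$ for all $\epsilon>0$.
\end{lemma}

Indeed, $U_2$ is distributed as $U_1$ plus an independent process with spectral density $f_2-f_1$. Anderson's inequality says that a translation cannot increase the centered Gaussian measure of a symmetric convex set. Apply it at finitely many times and pass to the limit.

We also use Fernique's theorem \cite{Fernique}: an a.s.\ finite supremum $S$ of the absolute value of a separable Gaussian process satisfies $\pr(S\ge u)\le Ce^{-u^2/C}$. Since $\ep\|U\|\le\sum_{j\ge0}e^{-\theta j}\,\ep\sup_{[0,1]}|U|<\infty$, it gives
\begin{equation}\label{eq:fern}
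\pr(\|U\|\ge u)\le Ce^{-u^2/C},\qquad u>0 .
\end{equation}

The next lemma supplies the independence needed in \eqref{eq:lil}. Smoothing a spectral density to obtain finite dependence is an old idea; see Cuzick \cite{Cuzick} and Buckley and Feldheim \cite[Section 5.2]{BF}. We arrange the smoothed density to lie below $f$, so that Lemma \ref{lem:and} applies.

\begin{lemma}\label{lem:split}
For all large $L$ we can write $f=f_1+f_2$, where $f_1,f_2$ are spectral densities, the covariance corresponding to $f_1$ vanishes for $|x|\ge L$, and $f_2\le Cf/L$ with $C$ independent of $L$.
\end{lemma}

\noindent{\bf Proof.} Let $\phi$ be an even probability density with all moments finite whose characteristic function $\widehat\phi$ vanishes outside $(-1,1)$. For example, normalize the square of the Fourier transform of an even smooth bump function supported in $(-1/2,1/2)$. If $r$ is the covariance of $U$, then
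$$
\widetilde f(\xi)=\int_{\mathbb R} f(\xi-u/L)\,\phi(u)\,du
$$
is the spectral density corresponding to $r(x)\widehat\phi(x/L)$. By Lemma \ref{lem:spec}, $f$ lies between two constant multiples of $(1+|\xi|)^{-2\tau-1}$, and so $|f'(\xi+v)|\le C(1+|v|)^{2\tau+1}f(\xi)$. The mean value theorem then gives $|\widetilde f-f|\le C_0f/L$ for $L\ge1$. For $L>\max(1,C_0)$, the function $f_1=(1-C_0/L)\widetilde f$ is positive and satisfies $(1-2C_0/L)f\le f_1\le f$. $\Box$

\medskip
We now deduce \eqref{eq:lil} from \eqref{eq:sb}. The proof of \eqref{eq:sb} in Section \ref{sec:sb} uses only Lemmas \ref{lem:spec} and \ref{lem:and}.

\medskip
\noindent{\bf Proof of \eqref{eq:lil}.} Put $K=\kappa_\tau\tau/\theta$ and
$$
M(s)=\|U(s+\cdot)\|=e^{-\theta s}\sup_{0<t\le e^s}|Y(t)| .
$$
We must show that $\liminf_{s\to\infty}(\log s)^\tau M(s)=K^\tau$ a.s. Fix $c,\eta>0$ and let $\epsilon_n=(cK/\log n)^\tau$. Each $M(s)$ is distributed as $\|U\|$, and by \eqref{eq:sb},
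\begin{equation}\label{eq:pn}
\pr(\|U\|<\epsilon_n)=n^{-1/c+o(1)} .
\end{equation}

Suppose first that $c<1$. By the Borel--Cantelli lemma, a.s.\ $M(n\eta)\ge\epsilon_n$ for all large $n$. Moreover, $M(s)\ge e^{-\theta\eta}M(n\eta)$ for $n\eta\le s\le(n+1)\eta$. So the lower limit is at least $e^{-\theta\eta}(cK)^\tau$. Let $c\uparrow1$ and $\eta\downarrow0$.

Suppose next that $c>1$. For large $n$, put $L=(\log n)^{2\tau+2}$ and $s_j=2jL$, $n<j\le2n$. To estimate a probability concerning $U$, we may assume that $U=U_1+U_2$, where $U_1,U_2$ are independent and have the spectral densities $f_1,f_2$ of Lemma \ref{lem:split}. Splitting the supremum at $x=-L$ gives
$$
M(s_j)\le A_j+\|U_2(s_j+\cdot)\|+e^{-\theta L}M(s_j-L),\qquad A_j=\sup_{-L\le x\le0}e^{\theta x}|U_1(s_j+x)| .
$$
The $A_j$ are independent, because the intervals $[s_j-L,s_j]$ are at distance at least $L$ from one another. Since $f_1\le f$, Lemma \ref{lem:and} gives $\pr(A_j<\epsilon_n)\ge\pr(\|U\|<\epsilon_n)$. Each of the other two terms is stochastically dominated by $CL^{-1/2}\|U\|$: the first by Lemma \ref{lem:and}, the second by stationarity. Note that $L\epsilon_n^2$ is a constant multiple of $(\log n)^2$. By \eqref{eq:pn} and \eqref{eq:fern},
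\begin{align*}
\pr\Big(\min_{n<j\le2n}M(s_j)\ge(1+2\eta)\epsilon_n\Big)
&\le\big(1-n^{-1/c+o(1)}\big)^n+2n\,\pr\big(CL^{-1/2}\|U\|\ge\eta\epsilon_n\big)\\
&\le\exp\big(-n^{1-1/c+o(1)}\big)+Cn\exp\big(-(\log n)^2/C\big).
\end{align*}
This is summable in $n$, and $\log s_j\sim\log n$ uniformly in $j$. By the Borel--Cantelli lemma, the lower limit is a.s.\ at most $(1+2\eta)(cK)^\tau$. Let $c\downarrow1$ and $\eta\downarrow0$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th:crit}.} We use a spectral form of Gordin's martingale--coboundary decomposition \cite{Gordin}. Here $\theta=0$, so $\int_1^ts^{-1}Y(s)\,ds=\int_0^{\log t}U(y)\,dy$. Represent $U(x)=\int e^{ix\xi}\sqrt{f(\xi)}\,\zeta(d\xi)$, where $\zeta$ is a Hermitian Gaussian white noise with control measure $d\xi/2\pi$. Then
$$
\int_0^xU(y)\,dy=\sqrt{f(0)}\,\widetilde B(x)+R(x)-R(0),
$$
where
$$
\widetilde B(x)=\int\frac{e^{ix\xi}-1}{i\xi}\,\zeta(d\xi),\qquad R(x)=\int e^{ix\xi}\,\frac{\sqrt{f(\xi)}-\sqrt{f(0)}}{i\xi}\,\zeta(d\xi).
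$$
By Plancherel's identity, $\widetilde B$ is a standard Brownian motion. Since $\sqrt f$ is even, smooth and bounded, $R$ is a real stationary process with spectral density at most $C/(1+\xi^2)$. Fernique's theorem on the intervals $[j,j+1]$ and the Borel--Cantelli lemma give $R(x)=O(\sqrt{\log x})$ a.s. Chung's law \cite{Chung} states that
$$
\liminf_{S\to\infty}\sqrt{\frac{\log\log S}{S}}\,\sup_{0\le x\le S}|\widetilde B(x)|=\frac{\pi}{\sqrt8}\quad a.s.
$$
Taking $S=\log T$, we see that the required limit is $\pi\sqrt{f(0)/8}$. It remains to read $f(0)$ from \eqref{eq:f}, using
$$
a_H^2\,G_{-H,1/2}(0)=\frac{\Gamma(2H+1)\Gamma(-H)^2}{\Gamma(H)\Gamma(1-H)}=2\beta(2H,1-H).\qquad\Box
$$

\section{Small ball probabilities}\label{sec:sb}

The small ball constant depends only on the tail of the spectral density and on the exponent $\theta$ in the norm $\|u\|=\sup_{x\le0}e^{\theta x}|u(x)|$.

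\begin{proposition}\label{prop:sb}
Let $\tau,\theta>0$. Let $U$ be any stationary centered Gaussian process with a bounded spectral density $f$ such that $f(\xi)\sim|\xi|^{-2\tau-1}$ as $|\xi|\to\infty$. Then
$$
\lim_{\epsilon\to0}\epsilon^{1/\tau}\log\pr(\|U\|<\epsilon)=-\kappa_\tau\,\tau/\theta .
$$
\end{proposition}

\noindent{\bf Proof.} Put $K=\kappa_\tau\tau/\theta$. For $\lambda>0$, consider the stationary process
$$
V_\lambda(x)=(\lambda/\theta)^\lambda\,U_{W_\lambda}(\theta x/\lambda)=(\lambda/\theta)^\lambda e^{-\theta x}\,W_\lambda(e^{\theta x/\lambda}).
$$
By Lemma \ref{lem:spec}, its spectral density is
$$
g_\lambda(\xi)=(\lambda/\theta)^{2\lambda+1}G_{1/2,\lambda+1}(\lambda\xi/\theta),
$$
which is continuous, positive and asymptotic to $|\xi|^{-2\lambda-1}$. The time scale has been chosen so that
$$
\|V_\lambda\|=(\lambda/\theta)^\lambda\sup_{0<t\le1}|W_\lambda(t)| .
$$
Hence \eqref{eq:kappa}, with $\lambda=\tau$ and with $\lambda=\tau+1$, gives
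\begin{equation}\label{eq:V}
\epsilon^{1/\tau}\log\pr(\|V_\tau\|<\epsilon)\to-K,\qquad \epsilon^{1/\tau}\log\pr(\|V_{\tau+1}\|<\epsilon)\to0 .
\end{equation}

Fix $c>1$. There is a constant $A>0$ such that, on all of $\mathbb R$,
\begin{equation}\label{eq:comp}
f\le c^2g_\tau+A^2g_{\tau+1}\qquad\text{and}\qquad g_\tau\le c^2f+A^2g_{\tau+1}.
\end{equation}
Indeed, outside a compact interval the first term on each right side suffices, since $f\sim g_\tau$. On that interval, $f$ and $g_\tau$ are bounded and $g_{\tau+1}$ is bounded away from zero.

Take $U$, $V_\tau$ and $V_{\tau+1}$ to be independent. The first inequality in \eqref{eq:comp}, Lemma \ref{lem:and} and the triangle inequality give
\begin{align*}
\pr(\|U\|<\epsilon)&\ge\pr\big(\|cV_\tau+AV_{\tau+1}\|<\epsilon\big)\\
&\ge\pr\big(\|V_\tau\|<\epsilon/c^2\big)\,\pr\big(A\|V_{\tau+1}\|<(1-1/c)\epsilon\big).
\end{align*}
By the second inequality in \eqref{eq:comp}, the same bound holds with $U$ and $V_\tau$ interchanged. In view of \eqref{eq:V}, the two bounds yield
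$$
-c^{2/\tau}K\le\liminf_{\epsilon\to0}\epsilon^{1/\tau}\log\pr(\|U\|<\epsilon)\le\limsup_{\epsilon\to0}\epsilon^{1/\tau}\log\pr(\|U\|<\epsilon)\le-c^{-2/\tau}K .
$$
Let $c\downarrow1$. $\Box$

\medskip
\noindent{\bf Proof of \eqref{eq:sb}.} By Lemma \ref{lem:spec}, Proposition \ref{prop:sb} applies to $U=U_Y$ with $\theta=\tau-\alpha$. We have $\|U\|=\sup_{0<t\le1}|Y(t)|$ and $\tau/\theta=1/(1-\alpha/\tau)$. This proves \eqref{eq:sb} and completes the proof of Theorem \ref{th:main}. $\Box$

\begin{remark}\rm
The formula \eqref{eq:f} entered the proof of Theorem \ref{th:main} only through \eqref{eq:reg}. So \eqref{eq:sb} and \eqref{eq:lil} hold for every self-similar centered Gaussian process of index $\tau-\alpha>0$ whose Lamperti transform has a positive $C^1$ spectral density satisfying \eqref{eq:reg}.
\end{remark}

\end{document}
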